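\documentclass[11pt]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newcommand{\BO}[1]{O\left(#1\right)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\en}[1]{#1^{\downarrow}}
\newcommand{\ex}[1]{#1^{\uparrow}}

\title{A Short Proof for Space-Efficient Parallel Combinatorial Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Pietracaprina, Pucci, Silvestri and Vandin proved that $p$ processors, each with constant space, can perform \emph{backtrack search} on an unknown tree with $n$ nodes and height $h$ in $\BO{n/p+h\log p}$ time deterministically, and in $\BO{n/p+h}$ time with high probability. We give a shorter, self-contained proof of both bounds in the same model. A processor that shares its work climbs a bounded number of edges from its current node and cuts its traversal there. Each cut either deepens the root of a job or shortens its path, and counting the two kinds of cut replaces the amortized analysis of the original proof. We also recover their bound for \emph{branch-and-bound}, with one logarithmic factor fewer.
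\end{abstract}

\section*{Introduction}

Many combinatorial problems are solved by exploring a tree $\T$ of partial solutions that is given only implicitly. One starts from the root, knows nothing about the shape of the tree, and obtains new nodes by moving from a known node to its father or to a child. In the \emph{backtrack search problem} every node must be visited, and $n$ and $h$ denote the size and the height of $\T$. In the \emph{branch-and-bound problem} nodes have costs that increase away from the root, and the cheapest leaf must be found. There, $n$ and $h$ refer to the subtree $\T^*$ of the nodes that cost no more than this leaf. With $p$ processors, either problem takes $\Omega(n/p+h)$ time. We are interested in approaching this bound when each processor can store only a constant number of nodes.

\subsubsection*{Previous work}
Karp and Zhang~\cite{KZ93} obtained $\BO{n/p+h}$ time for backtrack search with a randomized algorithm. Busy processors search depth-first, idle processors ask random partners for work, and the work handed over is the topmost one available. A processor needs a stack of up to $\Theta(h)$ nodes for this. Sanders~\cite{S99} analyzes such random requests for abstract jobs with a bounded splitting depth. A single processor with access to fathers needs no stack, as in the reverse search of Avis and Fukuda~\cite{AF96}. The parallel reverse search of Avis and Jordan~\cite{AJ18} gives each worker a budget of nodes, but collects the unexplored subtrees in a central list.

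Pietracaprina, Pucci, Silvestri and Vandin~\cite{PPSV15} achieved constant space per processor, with time $\BO{n/p+h\log p}$ deterministically and $\BO{n/p+h}$ with high probability. They emulate topmost donation lazily. A donor maintains a marked part of its current path, the \emph{tail}, which it climbs and halves. Such a donation can last for many epochs, during which the traversal goes on and may modify the tail. The analysis groups epochs into eras and bounds the total climbing time by a recurrence across eras. We know of no other proof of these bounds.

For branch-and-bound, sequential algorithms with small space are due to Karp, Saks and Wigderson~\cite{KSW86} and to Borst, Dadush, Huiberts and Kashaev~\cite{BDHK22}. The parallel adaptation of~\cite{KSW86} in~\cite{PPSV15} takes $\BO{(n/p+h\log p)h\log^2 n}$ time with high probability and constant space per processor.

\subsubsection*{Our Contribution}
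We reprove both backtrack search theorems of~\cite{PPSV15} with a simpler algorithm. Our observation is that a donor need not find the top of its path, or even the middle. If an epoch allows $\tau$ moves of traversal, then it lengthens the path by at most $\tau$. It is therefore enough to cut the path a suitable constant times $\tau$ edges \emph{above the current node}. Every donation then ends in the epoch in which it starts. Tails, halving, suspended donations and eras all disappear, and the counting argument of Lemma~\ref{lem:cuts} takes their place.

The surrounding framework is inherited from~\cite{KZ93,PPSV15}: the three-phase epochs, the two pairing mechanisms, and the plan of counting full epochs and following one target through the others. Splitting a partly explored subtree at a node of the current path, and climbing faster than one traverses, also appear in~\cite{PPSV15}. What is new is the bounded cut and its analysis. For completeness we also derive branch-and-bound, along the lines of~\cite{KSW86,PPSV15}. Doubling one parameter instead of two saves a factor $\log n$ there.

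We use the model of~\cite{PPSV15}. Processors $P_0,\dots,P_{p-1}$ work in synchronous steps. A step allows each of them $\BO{1}$ local operations and the exchange of a message of $\BO{1}$ words. Messages sent to the same processor in the same step are all lost. A word holds a node, a cost or an integer of $\BO{\log(n+p)}$ bits. Comparing two nodes and generating the father or a child of a node take constant time and space, as does drawing a uniform integer from a given range in the randomized algorithms. Logarithms are binary, and to avoid trivial cases we let $p\ge2$ and $h\ge1$.

As in~\cite{PPSV15}, every internal node has two children. Backtrack search on a tree in which each node $v$ has $d_v\le d=\BO{1}$ children reduces to this case. Take the pairs $(v,i)$ with $1\le i\le d_v+1$ as nodes, and for $i\le d_v$ give $(v,i)$ the children $(v_i,1)$ and $(v,i+1)$, where $v_i$ is the $i$-th child of $v$. The new tree has $2n-1$ nodes and height at most $dh$, and a move in it takes constant time.

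Section \emph{Space-Efficient Backtrack Search} contains the whole proof of the two main theorems. Section \emph{Space-Efficient Branch-and-Bound} gives the application, and Section \emph{Conclusions} closes with two questions.

\section*{Space-Efficient Backtrack Search}

We first describe and analyze a strategy with two positive integer parameters $\tau$ and $\lambda$ and an arbitrary pairing mechanism. The two algorithms are then obtained by fixing these choices.

\subsection*{Generic Strategy}

Associate with each node $v$ two \emph{events}, its \emph{entry} $\en v$ and its \emph{exit} $\ex v$. The depth-first tour of the subtree rooted at $v$ is the sequence
\[
W(v)=
\begin{cases}
\en v\;\ex v & \text{if $v$ is a leaf,}\\
\en v\;W(a)\;W(b)\;\ex v & \text{if $v$ has left child $a$ and right child $b$.}
\end{cases}
\]
The tour of $\T$ has $2n$ events. The successor of an event can be computed from the event alone in constant time and space, and the depths of the nodes of consecutive events differ by at most one. \emph{Executing} $\en v$ means visiting $v$, while executing an exit has no effect.

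A \emph{job} is a pair $(r,x)$, where $r$ is a node and $x$ is an event of $W(r)$. It stands for the interval $[x,\ex r)$ of the tour, which includes $x$ and excludes $\ex r$; in particular it is empty when $x=\ex r$. We call $r$ the \emph{root} of the job and the node of $x$ its \emph{current node}. The number of edges between these two nodes is its \emph{path length}.

A processor is \emph{busy} if it holds a nonempty job and \emph{idle} otherwise. It never holds more than one job, so constant space suffices. Initially $P_0$ holds $(r_0,\en{r_0})$, where $r_0$ is the root of $\T$, and all other processors are idle. The computation repeats \emph{epochs} made of the following three phases.

\paragraph*{Traversal phase}
Each busy processor executes the first $\tau$ events of its job, or all of them if there are fewer, and removes them from the job by advancing $x$.

\paragraph*{Pairing phase}
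A matching between some busy processors and some idle processors is chosen.

\paragraph*{Donation phase}
Each matched busy processor \emph{cuts} its job $(r,x)$ as follows. We have $x\neq\en r$, because the processor has just advanced $x$, and $x\ne\ex r$, because it is still busy. So the current node is a proper descendant of $r$. The processor climbs from the current node until it has climbed $\lambda$ edges or stands on a child of $r$, whichever happens first. Let $m$ be the node reached. The processor keeps the (possibly empty) job $(m,x)$ and sends to its partner
\begin{enumerate}
\item[(a)] the job $(r,\ex m)$, if $m$ is not a child of $r$;
\item[(b)] the job $(s,\en s)$, if $m$ is the left child of $r$, where $s$ is the right child;
\item[(c)] nothing, if $m$ is the right child of $r$.
\end{enumerate}

This completes the strategy. Apart from pairing, an epoch is allotted a fixed number $\BO{\tau+\lambda}$ of steps. Call an event \emph{pending} while it belongs to some job. Call an epoch \emph{full} if more than $p/2$ processors are busy at the end of its traversal phase.

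\begin{lemma}\label{lem:full}
The jobs are always pairwise disjoint, and once no event is pending every node has been visited exactly once. There are at most $4n/(p\tau)$ full epochs.
\end{lemma}
\begin{proof}
A cut divides $[x,\ex r)$ into the kept interval $[x,\ex m)$ and the remainder $[\ex m,\ex r)$. In case (a) the whole remainder is sent. In case (b) the remainder is $\ex m\,W(s)$, and all of it is sent except $\ex m$ and $\ex s$. In case (c) it is just $\ex m$. Thus a cut neither adds nor duplicates events, and it discards only exits. Since the initial job contains every entry, the first claim follows, and no event is executed twice.

A processor that is busy at the end of a traversal phase has executed $\tau$ events in it. Hence each full epoch uses up more than $p\tau/2$ of the $2n$ events. \qed
\end{proof}

\begin{lemma}\label{lem:cuts}
If an event $y$ is pending after $t$ epochs, then the job containing $y$ was cut in at most $h+t\tau/\lambda$ of these epochs.
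\end{lemma}
\begin{proof}
Follow the root depth $\rho$ and the path length $\ell$ of the job containing $y$. Both are initially $0$. A traversal phase preserves $\rho$ and increases $\ell$ by at most $\tau$. A cut has one of two effects.
\begin{itemize}
\item If $y$ goes to $(m,x)$ or to $(s,\en s)$, then $\rho$ increases and $\ell$ does not increase.
\item If $y$ goes to $(r,\ex m)$, then $\rho$ is unchanged and $\ell$ decreases by exactly $\lambda$.
\end{itemize}
Since $\rho\le h$, the first occurs at most $h$ times. Since $\ell\ge0$ and its increases total at most $t\tau$, the second occurs at most $t\tau/\lambda$ times. \qed
\end{proof}

\subsection*{Deterministic Algorithm}

Set $\tau=\lceil\log p\rceil$ and $\lambda=2\tau$. In the pairing phase, the busy processors are ranked $0,1,\dots$ by a prefix sum, and so are the idle ones. A prefix sum is computed by doubling: for $j=0,\dots,\tau-1$, each $P_i$ with $i+2^j<p$ sends its current sum to $P_{i+2^j}$, which adds it to its own. The symmetric suffix sum then lets every processor learn the number of busy processors, and all halt if it is zero.

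Otherwise, the busy processor of rank $k$ sends its index to $P_k$, and in the next step the idle processor of rank $k$ does the same. If $P_k$ hears from both, it forwards the idle one's index to the busy one. No messages collide, and the phase takes $\BO{\log p}$ steps and constant space. In an epoch that is not full, every busy processor is matched.

\begin{theorem}\label{th:det}
Backtrack search can be solved deterministically in $\BO{n/p+h\log p}$ steps with constant space per processor.
\end{theorem}
\begin{proof}
Suppose that an event $y$ is pending after $t$ epochs. Each of these epochs was full or cut the job containing $y$. By Lemmas~\ref{lem:full} and~\ref{lem:cuts},
\[
t\le \frac{4n}{p\tau}+h+\frac t2,
\qquad\text{that is,}\qquad
t\le\frac{8n}{p\tau}+2h .
\]
So the algorithm halts within $8n/(p\tau)+2h+2$ epochs, having visited every node. Each epoch takes $\BO{\tau}$ steps. \qed
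\end{proof}

\subsection*{Randomized Algorithm}

Set $\tau=1$ and $\lambda=16$. In the pairing phase, every idle processor sends its index to one of the $p$ processors, chosen independently and uniformly. A busy processor chosen by exactly one idle processor receives that index and is matched with the sender. An epoch now takes $\BO{1}$ steps.

\begin{theorem}\label{th:rand}
There is a Las Vegas algorithm for backtrack search that uses constant space per processor and, for every constant $\gamma>0$, completes in $\BO{n/p+h}$ steps with probability at least $1-n^{-\gamma}$.
\end{theorem}
\begin{proof}
Correctness is given by Lemma~\ref{lem:full}. Fix an event $y$. Let $X_i=0$ if epoch $i$ is not full, $y$ is pending after its traversal phase, and the processor holding $y$ is left unmatched. Let $X_i=1$ otherwise. The first two conditions are determined by the earlier epochs. When they hold, the number $k$ of idle processors satisfies $p/2\le k<p$, so the holder of $y$ is matched with probability
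\[
\frac kp\Bigl(1-\frac1p\Bigr)^{k-1}\ge\frac12\Bigl(1-\frac1p\Bigr)^{p-1}\ge\frac1{2e}>\frac16 .
\]
Hence, conditioned on any outcome of the earlier epochs, $2^{-X_i}$ has expectation at most $11/12<2^{-1/8}$. For $S=X_1+\dots+X_t$ this gives $\mathrm{E}[2^{-S}]\le2^{-t/8}$.

If $y$ is pending after $t$ epochs, then each epoch counted by $S$ was full or cut the job containing $y$, so $S\le4n/p+h+t/16$ by Lemmas~\ref{lem:full} and~\ref{lem:cuts}. Markov's inequality for $2^{-S}$ and a union bound over the $2n$ events yield
\[
\Pr[\text{some event is pending after $t$ epochs}]\le 2n\cdot2^{\,4n/p+h-t/16}.
\]
This is at most $n^{-\gamma}$ for $t=\lceil16(4n/p+h+1+(\gamma+1)\log n)\rceil$. Finally $t=\BO{n/p+h}$, because $n<2^{h+1}$. \qed
\end{proof}

As in~\cite{PPSV15}, this bounds the time to complete the exploration, and it holds for every $p$. If the processors must also learn that the exploration is over, they can count the busy processors after every $\lceil\log p\rceil$ epochs. This costs a constant factor and $\BO{\log p}$ further steps. The latter term is $\BO{h}$ whenever $p=n^{O(1)}$, which includes the range $p=\BO{n/\log n}$ stated in the introduction of~\cite{PPSV15}.

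\section*{Space-Efficient Branch-and-Bound}

Following~\cite{KSW86,PPSV15}, we assume distinct costs $c(u)$ and reduce branch-and-bound to a selection problem that is solved with random splitters. Let $u^*$ be the cheapest leaf and $c^*$ its cost.

\subsubsection*{Generalized Selection}

For $z\ge c(r_0)$, let $\T_z$ be the subtree of the nodes of cost at most $z$, and let $F_z$ be the set of nodes outside $\T_z$ whose father is in $\T_z$. Define
\[
w(z)=|\T_z|/p+(\mathrm{height}(\T_z)+1)\log p .
\]
The tree $\T_z\cup F_z$ has at most $2|\T_z|+1$ nodes, each with zero or two children. By Theorem~\ref{th:det} it can be searched in at most $Cw(z)$ steps, for an absolute constant $C$. We call this search a \emph{scan at $z$}. During a scan, each job also carries the depth of its current node.

Fix a \emph{budget} $B\ge w(c(r_0))=1/p+\log p$. A node $u$ is \emph{good} if $c(u)<c^*$ and $w(c(u))\le B$, and \emph{bad} otherwise. The root is good, $u^*$ is bad, and every node cheaper than a good node is good. The selection problem asks for the cheapest bad node.

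\begin{lemma}\label{lem:tools}
Each of the following takes $\BO{B}$ steps and constant space per processor:
(i) deciding whether a given node $u$ is good;
(ii) given the cost $L$ of a good node and an interval $I$, drawing a uniform node among those of $F_L$ with cost in $I$, or reporting that there is none.
\end{lemma}
\begin{proof}
Broadcasts, prefix sums and maxima take $\BO{\log p}=\BO{B}$ steps by doubling.

(i) Run the scan at $c(u)$ for $\lceil CB\rceil$ steps. If it does not finish, then $w(c(u))>B$ and $u$ is bad. Otherwise the processors combine local counters to obtain the size and height of $\T_{c(u)}$ and to learn whether it contains a leaf of $\T$. It contains none exactly when $c(u)<c^*$.

(ii) Scan at $L$, with each processor counting the eligible nodes it visits. A prefix sum of the counts numbers these nodes. If there are any, $P_0$ draws and broadcasts one of the numbers. The scan is deterministic, so repeating it retrieves the node with that number. \qed
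\end{proof}

The selection algorithm starts with $L=c(r_0)$ and proceeds in rounds. A round sets $X=L$ and $Y=+\infty$. While $F_L$ has a node with cost in the open interval $(X,Y)$, it draws such a node $u$ uniformly, and sets $X=c(u)$ if $u$ is good and $Y=c(u)$ if $u$ is bad. If $X>L$ at the end, the next round starts with $L=X$. Otherwise the algorithm returns the last node drawn.

\begin{theorem}\label{th:sel}
For every constant $\gamma>0$, the cheapest bad node is found in $\BO{Bh\log n}$ steps with probability at least $1-n^{-\gamma}$, using constant space per processor.
\end{theorem}
\begin{proof}
All nodes of $\T_L$ are good, and $F_L\ne\emptyset$ because $u^*\notin\T_L$. A round ends with $X$ equal to the maximum of $L$ and the costs of the good nodes in $F_L$. If $X=L$, then the last node drawn is bad and is the cheapest in $F_L$. By heap order it is the cheapest node outside $\T_L$, so the answer is correct.

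The father of a good node is good. By induction, after $j$ rounds $\T_L$ contains all good nodes of depth at most $j$. Good nodes lie in $\T^*$, so there are at most $h+1\le n$ rounds.

A round starts with $|F_L|\le2n$ eligible nodes. With probability at least $1/2$, a draw leaves at most $3/4$ of the currently eligible nodes. Their expected number after $k$ draws is therefore at most $2n(7/8)^k$, which is below $n^{-\gamma-1}$ for some $k=\BO{\log n}$. Markov's inequality, a union bound over the rounds and Lemma~\ref{lem:tools} finish the proof. \qed
\end{proof}

\subsubsection*{Branch-and-Bound}

Run the selection algorithm with the budgets $2^i w(c(r_0))$, for $i=0,1,\dots$, until it returns a leaf.

\begin{corollary}
There is a Las Vegas algorithm for branch-and-bound that uses constant space per processor and takes $\BO{(n/p+h\log p)h\log n}$ steps with high probability.
\end{corollary}
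\begin{proof}
Since $u^*$ is bad for every budget, a returned node costs at most $c^*$, so a returned leaf is $u^*$. Once $B\ge w(c^*)$, all nodes cheaper than $u^*$ are good and $u^*$ is returned. The budgets used thus sum to at most $4w(c^*)=\BO{n/p+h\log p}$. There are $\BO{\log n}$ of them, as $w(c^*)\le n\,w(c(r_0))$. Apply Theorem~\ref{th:sel} to each and take a union bound. \qed
\end{proof}

\section*{Conclusions}

The backtrack search bounds of~\cite{PPSV15} follow from two counts. Full epochs are few because each one consumes many events. The job containing a given event is cut few times because each cut deepens its root or undoes several epochs' worth of path growth. Neither count requires a donor to locate its topmost unexplored subtree.

The factor $\log p$ in Theorem~\ref{th:det} is due only to the cost of pairing, and we do not know whether it can be avoided deterministically in this model. For branch-and-bound, we do not know whether the extra factor $h$ is necessary with constant space per processor.

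\end{document}
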